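# Proof of environment-induced chaos in anharmonic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a weakly coupled heat bath makes the semiclassical fluctuation trajectories of an undriven particle in a polynomial potential chaotic if and only if the potential is anharmonic. For a double well in the limit of vanishing auxiliary Hamiltonian, the topological entropy is at least $(1-o(1))\lambda\ln2/\ln(1/\gamma)$, uniformly in temperature, where $\gamma$ is the damping and $\lambda$ the barrier frequency. At large values of the Hamiltonian the entropy grows without bound and does not tend to zero with the coupling. For the quartic double well this growth survives a periodic drive of any amplitude and frequency.

PACS number(s): 05.45.Mt, 03.65.Yz

---

Rare fluctuations of a nonlinear system in contact with a reservoir follow the trajectories of an auxiliary Hamiltonian. These trajectories have been studied in connection with nonintegrability and nonsmooth nonequilibrium potentials [1], the growth and decay of fluctuations in analogue circuits [2], quantum activation [3], singularities of Wigner large-deviation functions [4] and chaos in a periodically monitored qubit [5]. (Instability of the random sample paths themselves [6] is a separate question.) Bag and Ray [7] reported, from numerical Poincaré sections of a strongly driven double well, that the bath makes these trajectories chaotic. Their model shows some chaos even without the bath, and we know of no proof of the effect. Here we prove it with no drive and for every anharmonic polynomial potential, and we bound the entropy from below. We then restore the drive.

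We start from the master equation

$$\dot\rho=-\frac i\hbar[H_0,\rho]+\gamma(\bar n+1)\mathcal D[a]\rho+\gamma\bar n\,\mathcal D[a^\dagger]\rho ,\tag{1}$$

where $H_0=p^2/2+V(x)$, $V$ is a real polynomial of degree $n$, $a=(\omega x+ip)/\sqrt{2\hbar\omega}$ and $\mathcal D[a]\rho=a\rho a^\dagger-\frac12\{a^\dagger a,\rho\}$. The Wigner function obeys

$$\begin{aligned}\partial_tW={}&-p\,\partial_xW+\frac1{i\hbar}\Big[V\big(x+\tfrac{i\hbar}2\partial_p\big)-V\big(x-\tfrac{i\hbar}2\partial_p\big)\Big]W\\&+\frac\gamma2\big[\partial_x(xW)+\partial_p(pW)\big]+\hbar D(\partial_x^2+\omega^2\partial_p^2)W,\end{aligned}$$

with $D=\gamma(2\bar n+1)/4\omega$. Throughout, $\omega>0$ is fixed and $0\le\gamma\le4\omega D$. The upper limit corresponds to zero temperature.

Put $W\sim e^{-S/\hbar}$, $P=\partial_xS$ and $X=\partial_pS$. To leading order in $\hbar$ at fixed $\bar n$ one finds $\partial_tS+H=0$, where

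$$H=pP-2\,\mathrm{Im}\,V(x+iX/2)+K,\qquad K=-\frac\gamma2(xP+pX)+D(P^2+\omega^2X^2).\tag{2}$$

This is the Hamiltonian (9) of Ref. [7] with its series summed; that paper sets $D=1$. The fluctuation trajectories are its characteristics, with $(P,X)$ conjugate to $(x,p)$. (The equations printed in Ref. [7] have the opposite signs for $\dot p$ and $\dot X$. The characteristic signs are the ones that reproduce Newton's law.)

In terms of $z=x+iX/2$, $w=p-iP/2$ and $\varepsilon=4D$ the equations of motion are

$$\dot z=w-\frac\gamma2\bar z-\varepsilon\,\mathrm{Im}\,w,\qquad \dot w=-V'(z)-\frac\gamma2\bar w+\varepsilon\omega^2\,\mathrm{Im}\,z.\tag{3}$$

The complex energy $E=w^2/2+V(z)$ satisfies $H=-2\,\mathrm{Im}\,E+K$ and

$$\dot E=-\frac\gamma2\big(|w|^2+\bar zV'\big)+\varepsilon\big(\omega^2w\,\mathrm{Im}\,z-V'\,\mathrm{Im}\,w\big).\tag{4}$$

By chaos we mean a compact invariant set with positive topological entropy. There is none without the bath. For $\gamma=D=0$, Eq. (3) is complexified classical mechanics [8]. Its linearization is complex linear with determinant one, and the Lyapunov exponent along the flow is zero. All exponents of an ergodic measure other than an equilibrium therefore vanish, and Ruelle's inequality gives zero entropy. There is also no chaos for $n\le2$, where the flow is affine, or in the relaxational plane $X=P=0$, where it is two-dimensional.

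We obtain lower bounds from a standard *counting principle*, which follows from the variational principle and Abramov's formula. Suppose a family of forward orbits stays in a compact set and crosses a transversal at time intervals at most $T_*$, always within finitely many disjoint compact cells. If the number of cell itineraries of length $N$ grows like $e^{AN}$, there is a compact invariant set with entropy at least $A/T_*$. On a three-dimensional level of $H$, positive entropy also implies Smale horseshoes [9].

We first treat the regime of Ref. [7], weak damping and vanishing $H$. Write

$$\mu=\frac{\gamma}{4\omega D}=\frac1{2\bar n+1}\in(0,1].$$

**Theorem 1.** *Let $V=-\lambda^2x^2/2+O(x^3)$, $\lambda>0$, have a homoclinic loop on each side of the barrier. Fix $\kappa>0$ and $0<\vartheta<1$. There is $\gamma_0>0$ such that, for $0<\gamma<\gamma_0$ and every $\mu\in(0,1]$, the level $H=2\kappa\gamma\mu$ contains a compact invariant set with entropy at least*

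$$\vartheta\,\frac{\lambda\ln2}{\ln(1/\gamma)}.$$

*On this set $x,p=O(1)$ and $X,P=O(\mu)$.*

No symmetry or genericity is assumed. At fixed $D$, for example $D=1$, the theorem gives chaos with $X,P=O(\gamma)$ and $H=O(\gamma^2)$. Chaos near loops to a real saddle is known under transversality and sign hypotheses [10]. Here the required nondegeneracy follows from $\bar n\ge0$. We use a separatrix map [11] and the imaginary time shifts familiar from quantum activation [3].

*Proof. (i) Energy gained on a loop.* By Moser's theorem [12] there are real analytic coordinates $u,v=(p\pm\lambda x)/\sqrt{2\lambda}+\dots$ near the saddle in which

$$E=\Phi(uv)=\lambda uv+O(u^2v^2),$$

and the uncoupled flow is $\dot u=\Phi'u$, $\dot v=-\Phi'v$. These coordinates extend to complex $z,w$. Let $\varphi_\ell(t)$, $\ell=\pm1$, be the loop in $\ell x>0$, timed so that $(u,v)=(\ell e^{\lambda t},0)$ at early times. At late times $(u,v)=(0,-\ell c_\ell e^{-\lambda t})$ with $c_\ell>0$.

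Let $|\mathrm{Im}\,t|<d_\ell$ be the widest strip in which $\varphi_\ell$ is holomorphic. Then

$$\lambda(d_++d_-)\le\pi.\tag{5}$$

Indeed, $\varphi_+(t+i\pi/\lambda)=\varphi_-(t)$ for $\mathrm{Re}\,t\ll0$. If (5) failed, translates of the two strips would glue to a nonzero entire function with period $2\pi i/\lambda$ that decays as $\mathrm{Re}\,t\to\pm\infty$. This contradicts Liouville's theorem.

Put $y=\mu\tau/\lambda$ and integrate the right side of (4) along $z=\varphi_\ell(t+iy)$, using $w=\dot z$ and $V'=-\ddot z$. With $\hat\varphi_\ell$ the unitary Fourier transform, Plancherel's formula gives the real number $\gamma F_\ell(\tau)$, where

$$F_\ell(\tau)=\int|\hat\varphi_\ell(\nu)|^2\Big[\frac{\nu(\omega^2+\nu^2)}{2\omega\mu}\sinh2\nu y-\nu^2\cosh2\nu y\Big]d\nu.\tag{6}$$

Since $\mu\le1$,

$$F_\ell'(\tau)\ge\frac1{\lambda\omega}\int|\hat\varphi_\ell|^2\nu^2(|\nu|-\omega)^2d\nu\ge m_0>0,\tag{7}$$

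with $m_0$ independent of $\mu$ and $\tau$.

Moreover, $\int(1+\nu^2)|\hat\varphi_\ell|^2\cosh2\nu y\,d\nu$ diverges as $|y|\to d_\ell$. Otherwise $\varphi_\ell$ would be bounded in its strip by Sobolev's inequality, and $\dot\varphi_\ell$ by energy conservation, so the differential equation would continue it to a wider strip. The divergence comes from large $|\nu|$. Hence $F_\ell\to\pm\infty$ as $y\to\pm d_\ell$, uniformly in $\mu$, and its primitive $M_\ell$ tends to $+\infty$ at both ends.

*(ii) The return map.* To obtain estimates uniform in $\mu$ we measure complex numbers by

$$\|\zeta\|=|\mathrm{Re}\,\zeta|+|\mathrm{Im}\,\zeta|/\mu.$$

This norm is submultiplicative, so real power series converge on balls independent of $\mu$. The bath terms in (3) have norm $O(\gamma)(\|z\|+\|w\|)$.

For a small fixed $r$ take the section $u=\ell re^{i\mu\tau}$, $v$ near $0$, with coordinates $\tau$ and $q=\mathrm{Re}\,E/\gamma$. There $K=O(\gamma\mu r^2)$, so the value of $H$ determines $E=\gamma[q-i\mu\kappa+O(r^2)]$. We claim that the return map from loop $\ell$ to loop $\ell'$ is

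$$q'=q+F_\ell(\tau),\qquad q'=-\kappa\mu\cot\mu(\tau'-\tau),\qquad0<\ell\ell'\mu(\tau'-\tau)<\pi,\tag{8}$$

up to a continuous error $O(r^2)+o(1)$ in $(\tau',q')$ as $\gamma\to0$. The claim holds uniformly wherever $\tau,\tau',q,q'$ in (8) are bounded and both time shifts stay away from the edges of their strips. On such a set $|q'-i\mu\kappa|\ge\kappa/|\tau'-\tau|$ is bounded below.

By Gronwall's inequality the orbit follows the shifted loop within $O(\gamma)$ until that loop reaches $|v|=r$. The omitted tails of (6) are $O(r^2)$. Restarting the clock there, we have

$$v_0=-\ell re^{-i\mu\tau}+o(1),\qquad\lambda u_0v_0=\gamma\big[q'-i\mu\kappa+O(r^2)+o(1)\big].$$

In particular $\|u_0\|\asymp|u_0|\asymp\gamma/r$.

Put $\tilde u=e^{-\lambda t}u$ and $\tilde v=e^{\lambda t}v$. As long as their norms have not doubled, $uv=O(\gamma)$ and

$$\dot{\tilde u}=O(\gamma)\big(\|u_0\|+re^{-2\lambda t}\big),\qquad\dot{\tilde v}=O(\gamma)\big(r+\|u_0\|e^{2\lambda t}\big).$$

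Up to the time when $|u_0|e^{\lambda t}=2r$, the relative changes of $\tilde u$ and $\tilde v$ are $O(r^2)+o(1)$, so doubling does not occur. The orbit therefore returns transversally to $|u|=r$ after a time $\lambda^{-1}\ln(1/\gamma)+O(1)$. By (4), $E$ changes by $O(\gamma r^2)$ on the way. The new phase is that of $u_0$, within the stated error:

$$\ell'e^{i\mu\tau'}=-\ell e^{i\mu\tau}\frac{q'-i\mu\kappa}{|q'-i\mu\kappa|}.$$

This is (8).

*(iii) Orbits of the limiting map.* Fix an integer $R$. Take any periodic sequence $\ell_k$ for which the signs $\ell_k\ell_{k+1}$ have no constant run longer than $R$. With $\Delta_k=\tau_{k+1}-\tau_k$, minimize

$$\sum_k\big[M_{\ell_k}(\tau_k)-\kappa\ln|\sin\mu\Delta_k|\big]$$

over periodic sequences satisfying $|\mu\tau_k|<\lambda d_{\ell_k}$ and $0<\ell_k\ell_{k+1}\mu\Delta_k<\pi$. This domain is bounded, and it is nonempty because both signs occur. The sum diverges at its boundary, so an interior minimum exists. The stationarity equations are (8), with $q_{k+1}=-\kappa\mu\cot\mu\Delta_k$.

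We need bounds independent of the sequence and of $\mu$. Choose $0<t_0<1$ and $C$ with $|F_\ell|\le C$ on $|\tau|\le t_0$. Put $L=5(R+1)$ and choose $B\ge\max(2LC,2\kappa L/t_0)$. If $q_{j+1}\ge B/2$, then (8) gives

- $-2\kappa/B\le\Delta_j<0$ when $\ell_j\ell_{j+1}=-1$;
- $\mu\Delta_j>\pi/2$ when $\ell_j\ell_{j+1}=1$.

Suppose $q_k\ge B$ and $\tau_k\ge0$. By induction and the monotonicity of $F_\ell$, we have $\tau\ge-t_0$ and $q\ge B/2$ for the next $L$ steps. At least five of these steps are of the second kind, so $\mu\tau$ grows by more than $5\pi/2-1>2\pi$. This contradicts (5). If $\tau_k\le0$, run the same induction backward, using $F_\ell\le C$ for $\tau\le t_0$. Reversing the inequalities excludes $q_k\le-B$.

Thus $|q_k|<B$ and $|F_{\ell_k}(\tau_k)|<2B$. By (i), all these orbits, together with a neighbourhood of fixed size, lie in a set on which (ii) applies.

*(iv) Persistence.* Linearize (8) about one of these orbits, with periodic variations $(\xi_k,\chi_k)$ of $(\tau_k,q_k)$ and an inhomogeneous term of supremum norm $\delta$. Eliminating $\chi$ gives

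$$F'_{\ell_k}\xi_k+J_k(\xi_k-\xi_{k+1})+J_{k-1}(\xi_k-\xi_{k-1})=O(\delta),$$

where $J_k=(q_{k+1}^2+\kappa^2\mu^2)/\kappa$ is bounded above and away from zero. Evaluating at the largest $|\xi_k|$ and using (7) gives $\xi=O(\delta)$, and then $\chi=O(\delta)$. The linearized operator thus has an inverse bounded independently of the period, the sequence and $\mu$.

The second derivatives of (8) are also uniformly bounded. The correction $Y$ to a true periodic orbit therefore solves a continuous fixed-point equation

$$Y=O\big(|Y|_\infty^2+r^2+o(1)\big).$$

For small $r$, and then small $\gamma$, the right side maps a small fixed cube into itself. Brouwer's theorem gives a periodic orbit of (3) with itinerary $(\ell_k)$.

By (5) the cells $\ell=\pm1$ are disjoint. The growth rate of the admitted itineraries tends to $\ln2$ as $R\to\infty$. Taking $R$ large and applying the counting principle completes the proof. ∎

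We next show that no barrier is needed, and that the entropy need not be small.

**Theorem 2.** *Let $V$ be any real polynomial of degree $n\ge3$. There are $D_0,h_0,c>0$, depending only on $V$ and $\omega$, such that for $0<D\le D_0$ and $|h|\ge h_0$ the level $H=h$ contains a compact invariant set with entropy at least $c|h|^{1/2-1/n}$.*

The supremum of the entropy over compact invariant sets therefore jumps from zero to infinity when the bath is switched on. Uncoupled trajectories can reach $z=\infty$ in finite time, at points we call poles, and the bath turns each pole into a small scatterer. The construction is modelled on the near-collision orbits of celestial mechanics [13], with a different scattering law.

*Proof. (i) Scaling.* Pass to the variables $\beta z$, $\beta^{n/2}w$ and $\beta^{1-n/2}t$. Equation (3) keeps its form with the potential $\beta^nV(z/\beta)$. The parameters $\gamma,\omega$ are multiplied by $\beta^{n/2-1}$ and $h$ by $\beta^n$, while $\varepsilon$ is unchanged. Choose $\beta^n|h|=2$. It suffices to bound the entropy below on $H=\pm2$, uniformly for small $\varepsilon>0$ and small $\beta\ge0$. At $\beta=0$ the potential is a monomial.

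*(ii) Scattering by a pole.* Put $m=n/(n-2)$. For bounded $E$ and large $|z|$ define

$$\theta=\int_\infty^z\frac{dz}{w}$$

on the curve $w^2=2(E-V)$. This maps a neighbourhood of infinity onto a punctured disc as an $(n-2)$-fold covering. There are thus $n-2$ incoming rays $\theta<0$ and $n-2$ outgoing rays $\theta>0$.

As $\theta\to0$, uniformly for bounded $E$ and $0\le\beta\le1$,

$$w=w_0(\theta)(1+o(1)),\qquad z=O(|\theta|^{1-m}),\qquad\partial_E\theta|_z=-\int_\infty^z\frac{dz}{w^3}=O(|\theta|^{2m+1}).$$

Here $w_0=c_0\theta^{-m}$, with $|c_0|$ fixed by the leading term of $V$. Also $V'=-\partial_\theta w$. Equations (3) and (4) become

$$\dot\theta=1+\varepsilon A,\quad\dot E=\varepsilon G,\qquad A=O(1),\quad G=w_0'\,\mathrm{Im}\,w_0+o(|\theta|^{-2m-1}).\tag{9}$$

The functions $A,G$ are polynomials in holomorphic functions and their conjugates. By Cauchy's estimates a $\theta$ derivative costs a factor $|\theta|^{-1}$, while $\partial_EA=O(1)$ and $\partial_EG=o(|\theta|^{-2m-1})$.

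Put $s=\varepsilon^{1/2m}$. Start an orbit at time $-r$ from $\theta=-r+isb$, with $E$ bounded and $b$ in a compact subset of $\mathbb R\setminus\{0\}$. We claim that for small fixed $r$ it reaches $\mathrm{Re}\,\theta=r$, and that as $\varepsilon\to0$

$$(\mathrm{Im}\,\theta_{\rm out},\,E_{\rm out},\,\text{transit time})\longrightarrow(0,\,E+k(b),\,2r)\tag{10}$$

in $C^1$ as a function of $(b,E)$, where

$$k(b)=-C_0\,\mathrm{sgn}(b)\,|b|^{-2m},\qquad C_0>0.$$

To prove this, take a large disc of energies. Choose $r$ so that $|G|\le2m|c_0|^2|\theta|^{-2m-1}$ on this disc for $|\theta|<2r$. While $E$ remains in the disc,

$$\theta=t+isb+O(\varepsilon)=(t+isb)(1+o(1)).$$

Hence $\int|\dot E|\,dt$ is bounded by a constant independent of the disc, and $E$ never leaves a sufficiently large one. Rescaling time by $s$ and using dominated convergence, the change in $E$ tends to

$$\int w_0'\,\mathrm{Im}\,w_0\,dt=\frac i2\int w_0'\bar w_0\,dt=-\frac{m|c_0|^2b}2\int\frac{dt}{(t^2+b^2)^{m+1}}=k(b),$$

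with $w_0$ evaluated at $t+ib$.

For the derivatives put $\zeta=\delta\theta/s$. The variational equations are

$$\dot\zeta=O(\varepsilon/|\theta|)\,\zeta+O(\varepsilon/s)\,\delta E,\qquad\delta\dot E=\varepsilon s\,\partial_\theta G\,\zeta+\varepsilon\,\partial_EG\,\delta E,$$

with the derivatives understood as real linear maps. The integrated norms of the four coefficients are $o(1)$, $o(1)$, $O(1)$ and $o(1)$. Gronwall's inequality and dominated convergence give $\zeta=i\,\delta b+o(1)$ and $\delta E_{\rm out}=\delta E+k'(b)\delta b+o(1)$. This proves (10). The incoming ray and the sign of $b$ determine the outgoing ray.

*(iii) Connections between poles.* Let $\varepsilon=\beta=0$. The Schwarz–Christoffel integral $\int_0^z(1-\zeta^n)^{-1/2}d\zeta$ maps the plane, slit along $z^n\ge1$, onto a regular $n$-gon. Trajectories are therefore straight lines on two regular $n$-gons glued along their sides, with the poles at the vertices. Changing $E$ multiplies this figure by $E^{1/n-1/2}$. It rotates strictly monotonically as $\mathrm{Re}\,E$ varies along $\mathrm{Im}\,E=\mp1$.

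The directions in which a ray from a vertex hits a vertex are dense, by the usual argument for polygonal billiards. If an interval of directions contained none, all its rays would cross the same sequence of sides. This is impossible, because the unfolded rays diverge and the sides have bounded length.

Fix disjoint compact intervals $I_1<I_2<I_3$. For every outgoing ray $j$ and label $\alpha\in\{1,2,3\}$, choose $E_{j\alpha}$ on the line $\mathrm{Im}\,E=\mp1$, with real part inside $I_\alpha$, at which the ray ends at a pole. The flight time continues analytically as

$$T(E)=T(E_{j\alpha})\,(E/E_{j\alpha})^{1/n-1/2}.$$

At a nearby energy the ray arrives with $\mathrm{Im}\,\theta=-\mathrm{Im}\,T(E)$. This changes sign, with nonzero derivative in $\mathrm{Re}\,E$, at $E_{j\alpha}$.

*(iv) Arbitrary itineraries.* Choose $0<b_0<b_1$ so that $|k(b_1)|$ is less than half of each gap between the intervals and $|k(b_0)|$ exceeds twice the diameter of their union. Take $r$ small enough for (ii), and so that the chosen connections meet the discs $|\theta|<2r$ only at their ends. On each incoming sheet define three cells by

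$$\mathrm{Re}\,\theta=-r,\qquad|\mathrm{Im}\,\theta|\le sb_1,\qquad\mathrm{Re}\,E\in I_\alpha.$$

On the entrance and exit sections $\mathrm{Im}\,E=\mp1+O(\varepsilon)$. Call an arc in a cell *crossing* if it joins $b=-b_1$ to $b=b_1$.

Take a crossing arc with label $\alpha$, and any $\alpha'\ne\alpha$. Choose the sign of $b$ for which $k(b)$ points toward $I_{\alpha'}$, and a subarc on which $|b|$ runs through $[b_0,b_1]$. By (10), the outgoing $\mathrm{Re}\,E$ sweeps across $I_{\alpha'}$.

Restrict to a subarc on which it sweeps a small fixed neighbourhood of $\mathrm{Re}\,E_{j\alpha'}$, where $j$ is the outgoing ray. For small $\varepsilon,\beta$ these orbits follow the connection to the next entrance section. At the two ends of the subarc, the arriving values of $\mathrm{Im}\,\theta$ have opposite signs and are bounded away from zero. The image therefore contains a crossing arc with label $\alpha'$.

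Nested subarcs now give an orbit for every sequence of labels with $\alpha_{k+1}\ne\alpha_k$. For fixed $\varepsilon$ these orbits stay in a compact set, since $|b|\ge b_0$ at every passage. The return times are bounded by some $T_*$ independent of $\varepsilon$ and $\beta$. The entropy is at least $\ln2/T_*$, and undoing the scaling multiplies it by $(|h|/2)^{1/2-1/n}$. ∎

We now return to the bistable oscillator of Ref. [7],

$$H_0=\frac{p^2}2+\frac{x^4}4-\frac{x^2}2+gx\cos\Omega t.\tag{11}$$

The drive adds $-gX\cos\Omega t$ to (2). For $g=0$ we have $\lambda=1$ and $\varphi_\pm=\pm\sqrt2\,\mathrm{sech}\,t$, and (6) becomes

$$F=\frac{4\omega^2Z'(y)+Z'''(y)}{16\omega\mu}-\frac{Z''(y)}4,\qquad Z(y)=\int|\varphi_\pm(t+iy)|^2dt=\frac{8y}{\sin2y}.$$

At high temperature, $\mu\to0$, the map (8) reduces to

$$q'=q+\Big(\frac{4\omega}3+\frac{28}{15\omega}\Big)\tau-\frac43,\qquad\tau'=\tau-\frac\kappa{q'}.$$

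Up to an affine change of variables this is the Hénon–Devaney map of the restricted three-body problem [14].

For this oscillator Theorem 2 can be strengthened in two ways.

**Theorem 3.** *Consider the model (11).*

*(a) Let $g=0$ and $h\ne0$. For all sufficiently small $D>0$ the level $H=h$ contains a compact invariant set whose entropy exceeds a positive constant independent of $D$ and $\gamma$.*

*(b) There are $D_0,c>0$ with the following property. For $0<D\le D_0$, any $g$, any $\Omega>0$ and all $h\ge h_0(D,g,\Omega)$, the flow, with $t$ taken modulo $2\pi/\Omega$, has a compact invariant set in $h/2\le H\le2h$ with entropy at least $ch^{1/4}$.*

*Proof of (a).* We apply steps (ii) and (iv) of the preceding proof with $\beta=1$. Only the connections have to be found.

For large $\mathrm{Re}\,E$ the uncoupled solution is a Jacobi cn function. Its poles form a lattice with generators $T_1,T_2$, which are real and imaginary respectively for real $E$. Each equals $E^{-1/4}$ times an analytic function of $E^{-1/2}$ that is nonzero at the origin.

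Along $\mathrm{Im}\,E=-h/2$, the ratio $\mathrm{Im}\,T_1/\mathrm{Im}\,T_2$ is therefore asymptotic to a nonzero multiple of $h/\mathrm{Re}\,E$. Being analytic and nonconstant, it crosses infinitely many rational values with nonzero derivative. At each of them a primitive lattice vector $T$ is real and $\mathrm{Im}\,T$ changes sign. Any three such energies serve for both outgoing rays.

*Proof of (b).* Now $H$ is not conserved, and we must keep it from drifting. We steer it by the choice of itinerary, an idea used by Gelfreich and Turaev [15] to produce energy growth. We may assume $g\ne0$.

Scale with $\beta^4h=2$. We fix $\varepsilon$ small and then take $\beta$ small. On compact sets the system is $O(\beta)$-close in $C^1$ to

$$\dot z=w-\varepsilon\,\mathrm{Im}\,w,\qquad\dot w=-z^3,\tag{12}$$

and it satisfies

$$\dot H=\beta^4g\Omega\,X\sin\beta\Omega t.\tag{13}$$

Enlarge the cells to allow all $t$ and $|H-2|\le\eta$. For small fixed $\eta$ the crossing construction is unchanged.

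First we show that crossing arcs can be kept short in $H$ and $t$. Suppose an arc is a graph over $b$ with $|dE/db|+|dt/db|\le\delta$. By (10), at the next section

$$s\,\frac{db'}{db}=-k'(b)\,\frac{\partial\,\mathrm{Im}\,T}{\partial\,\mathrm{Re}\,E}+O(\delta)+o(1).$$

For small fixed $\delta$ this is bounded away from zero, while $dE'/db$ and $dt'/db$ are bounded. The new arc is thus a graph over $b'$ with slopes $O(s)<\delta$. Hence $H$ and $t$ vary by $o(1)$ along every arc of the construction.

Next we control $\int X\,dt$ for (12). The functions $f_\pm=w\pm iz^2/\sqrt2$ satisfy

$$f_+f_-=2E,\qquad\dot f_\pm=\pm i\sqrt2\,z\,(f_\pm-\varepsilon\,\mathrm{Im}\,w).$$

A pole has type $\sigma=\pm$ if $f_\sigma\sim2w$ there. During its passage

$$\frac d{dt}\ln|f_\sigma|=-\frac{\sigma X}{\sqrt2}+O(\varepsilon|z|),$$

and the error integrates to $O(\varepsilon\ln(1/\varepsilon))$. Over one passage and the following flight we obtain

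$$\sqrt2\int X\,dt=-\sigma\ln\left|\frac{E'}E\right|-\Delta\ln\left|\frac{f_+}{f_-}\right|+o(1).\tag{14}$$

The second term is the increment between entrance sections. It telescopes, and its sum is bounded independently of $\varepsilon$.

The poles of the uncoupled pure quartic form a square lattice. Adjacent vertices have opposite types, since $z\to iz$ exchanges $f_+$ and $f_-$. Primitive lattice vectors with odd coordinate sum have dense directions, and so do those with even sum. We can therefore choose $0<I_1<I_2<I_3$ and the connections so that labels 1 and 2 change the type and label 3 preserves it.

Start with label 1, approaching a pole of type $\sigma$. The word $3,1$ reverses the type. The word $2,1$ restores it, and its non-telescoping contribution to (14) has sign $-\sigma$ and modulus bounded below, because $|E|$ is larger on $I_2$ than on $I_1$.

Form a block from one freely chosen word, a second word that sets the type, and $N_0$ copies of $2,1$. For large $N_0$, independent of $\varepsilon$, the integral of $X$ over the block has modulus at least one and whichever sign we prescribe. For small $\beta$ the same holds in the driven system. By (13), a block starting near time $t_0$ changes $H$ by

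$$\beta^4g\Omega\Big[\sin(\beta\Omega t_0)\int X\,dt+O(\beta)\Big].$$

Group the blocks into rounds lasting one drive period, up to one block. A round contains of order $1/\beta$ blocks. Over a round $\sum|\sin\beta\Omega t_0|$ is of order $1/\beta$, whereas the errors in the bracket sum to $O(1)$. We can therefore prescribe the sign of the net change of $H$ for all surviving orbits at once. Within the round $H$ moves by at most $O(\beta^3)$.

At the start of each round, lower $H$ if it exceeds 2 somewhere on the current arc, and raise it otherwise. Then $|H-2|\le o(1)+O(\beta^3)<\eta$ for all time. Every block has bounded duration and contains one free binary choice. The counting principle and the scaling give the bound $ch^{1/4}$. ∎

In summary, neither the bath nor the anharmonicity alone makes the undriven fluctuation trajectories chaotic, while at weak coupling the two together always do. Vacuum fluctuations suffice, since $\bar n=0$ is allowed throughout. As in Ref. [7], the results concern the auxiliary flow. We do not claim that the chaotic sets have positive volume or dominate the Wigner function. The thresholds $\gamma_0$ and $D_0$ are not computed, so the particular numerical runs of Ref. [7] are not verified here, and the undriven level $H=0$ itself remains open.

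---

[1] R. Graham and T. Tél, Phys. Rev. Lett. **52**, 9 (1984); J. Stat. Phys. **35**, 729 (1984); H. R. Jauslin, J. Stat. Phys. **42**, 573 (1986).

[2] D. G. Luchinsky and P. V. E. McClintock, Nature **389**, 463 (1997).

[3] M. Marthaler and M. I. Dykman, Phys. Rev. A **73**, 042108 (2006); V. Peano and M. I. Dykman, arXiv:1307.3670.

[4] V. Yu. Mylnikov, S. O. Potashin and A. Kamenev, arXiv:2606.11822.

[5] P. Lewalle, J. Steinmetz and A. N. Jordan, arXiv:1803.07615.

[6] P. H. Baxendale, arXiv:2606.11389.

[7] B. C. Bag and D. S. Ray, *Environment-induced dynamical chaos*, arXiv:nlin/0005037; see also arXiv:chao-dyn/9909013.

[8] C. M. Bender, D. C. Brody and D. W. Hook, arXiv:0804.4169; A. G. Anderson, C. M. Bender and U. I. Morone, arXiv:1102.4822.

[9] A. Katok, Publ. Math. IHÉS **51**, 137 (1980).

[10] D. V. Turaev and L. P. Shilnikov, Soviet Math. Dokl. **39**, 165 (1989); M. Berti and P. Bolle, arXiv:math/0009177.

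[11] G. M. Zaslavsky and N. N. Filonenko, Sov. Phys. JETP **27**, 851 (1968).

[12] J. Moser, Commun. Pure Appl. Math. **9**, 673 (1956).

[13] S. V. Bolotin and R. S. MacKay, Celest. Mech. Dyn. Astron. **77**, 49 (2000); S. Bolotin, arXiv:1606.06708.

[14] R. L. Devaney, Commun. Math. Phys. **80**, 465 (1981).

[15] V. Gelfreich and D. Turaev, Commun. Math. Phys. **283**, 769 (2008).
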